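\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{The separation of roots\\ for the complete-graph Ising polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sokal conjectured that for complex $|w|>1$ the roots of
$P_N(x,w)=\sum_{n=0}^N\binom Nn x^nw^{n(N-n)}$ are simple and are separated in
modulus by a factor $|w|^2$. We prove this for all but the $K$ smallest and
$K$ largest roots, where $K$ depends on neither $N$ nor $w$. We also prove it
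for the middle roots for every $N$. This gives a counterpart to the Lee--Yang
theorem: when $|w|>1$, no root lies on the unit circle, apart from $x=-1$ for
odd $N$.
\end{abstract}

\noindent{\bf Key Words:} Ising model, Lee--Yang theorem, deformed exponential
function, theta function, polar derivative, Gauss sum, saddle-point method.

\medskip\noindent{\bf Mathematics Subject Classification codes:}
30C15 (Primary); 30D20, 30E15, 33D15, 82B20 (Secondary).

\section{Introduction}

To a polynomial or power series $p(x)=\sum_n\alpha_nx^n$ let us attach the
deformation
\begin{equation}
 p_y(x)=\sum_n\alpha_n\,x^n\,y^{n(n-1)/2}.
\end{equation}
The choice $\alpha_n=1$ gives the partial theta function. Sokal \cite{Sokal}
proved that its leading root is minus a power series in $y$ with positive
coefficients, and observed that this root collides with the next one at
$y\approx0.309$. The choice $\alpha_n=1/n!$ gives the deformed exponential
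function $F(x,y)$, for which he conjectured that no two roots collide anywhere
in the disc $|y|<1$ \cite{Lectures}.

Behind that conjecture stands a stronger one. Taking $p(x)=(1+x)^N$, we obtain
\begin{equation}
 F_N(x,y)=\sum_{n=0}^N\binom Nn x^n\,y^{n(n-1)/2},
\end{equation}
which satisfies $F_N(x/N,y)\to F(x,y)$. Up to a change of variables it is the
partition function of the Ising model on the complete graph:
\begin{equation}\label{PN}
 P_N(x,w)=\sum_{n=0}^N\binom Nn x^n\,w^{n(N-n)}=F_N(xw^{N-1},w^{-2}).
\end{equation}
For $y\ne0$, list the roots of $F_N(\,\cdot\,,y)$ with multiplicity as
$x_0(y),\dots,x_{N-1}(y)$, in order of increasing modulus.

\begin{conjecture}[Sokal \cite{Lectures}]\label{conj}
For $1\le k\le N-1$,
\begin{equation}\label{gap}
 |x_{k-1}(y)|<|y|\,|x_k(y)|\qquad\hbox{for all complex $y$ with } 0<|y|<1 .
\end{equation}
That is, for $|w|>1$ the roots of $P_N(\,\cdot\,,w)$ are simple and are
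separated in modulus by a factor $|w|^2$.
\end{conjecture}

The published results that we know restrict $y$ or are not uniform in it.
For $0<y<1$ the roots are real, by a theorem of Laguerre \cite{RS}.
Dyachenko \cite{Dya} proved distinctness of the moduli for negative and for
purely imaginary $y$. For the limiting function $F$, Sokal obtained distinct
moduli when $|y|<0.207875$ (see \cite[Theorem~1]{Kuz}), and Eremenko
\cite{Ere} treated a small disc and showed that for each fixed $y$ all but
finitely many roots are simple. Large-$N$ asymptotics of $P_N$ have been studied
for ferromagnetic couplings \cite{Kab,LHW} and for complex couplings in zero
field \cite{SZ}, always with $w=1+O(1/N)$.

Our main result proves the conjecture in the whole disc, with a bounded number
of exceptional roots.

\begin{theorem}\label{thm1}
There is an absolute constant $K$ such that \eqref{gap} holds whenever
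$K\le k\le N-K$. In fact
\begin{equation}\label{harnack}
 \log\Bigl|\frac{y\,x_k(y)}{x_{k-1}(y)}\Bigr|\;\ge\;
 \frac{1-|y|}{1+|y|}\,\log\frac{(k+1)(N-k+1)}{k(N-k)} .
\end{equation}
Hence, for $K\le k<N-K$, the root $x_k(y)$ is simple and $y^kx_k(y)$ is
analytic in $|y|<1$.
\end{theorem}

The proof rests on two exact results, valid for every $N$. The Lee--Yang
theorem \cite{LY} puts all the roots of $P_N(\,\cdot\,,w)$ on the unit circle
when $-1\le w\le1$. Outside the unit $w$-disc the opposite happens:

\begin{theorem}\label{thm2}
Let $N\ge2$ and $|w|>1$. If $N$ is even, $P_N(\,\cdot\,,w)$ has no root in
$|w|^{-1}\le|x|\le|w|$. If $N$ is odd, its only root in
$|w|^{-2}\le|x|\le|w|^2$ is the simple root $-1$. Equivalently,
\eqref{gap} holds for $k=\lfloor N/2\rfloor$ and $k=\lceil N/2\rceil$.
\end{theorem}

The second exact result applies to all polynomials with negative real roots.

\begin{theorem}\label{thm3}
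Let $p(x)=\prod_{j=1}^N(1+a_jx)$ with $a_j\ge0$. If $|y|=1$, then
$|p_y(x)|^2+|p_y(-x)|^2$ is nondecreasing along each ray from the origin, and
\begin{equation}\label{anti}
 |p_y(x)|^2+|p_y(-x)|^2\;\ge\;2\prod_{j=1}^N(1+a_j^2|x|^2).
\end{equation}
If $|y|\le1$, the left side is at least $2$. In particular, $x$ and $-x$ are
never both roots of $p_y$.
\end{theorem}

Section~\ref{sec2} collects three identities. Theorems~\ref{thm2} and
\ref{thm3} are proved in Sections~\ref{sec3} and \ref{sec4}.
In Section~\ref{sec5} we deduce Theorem~\ref{thm1} from Theorem~\ref{thm2} and
a statement about the circle $|y|=1$, which is proved in Section~\ref{sec6}.
Section~\ref{sec7} says what remains open.

\section{Identities for deformed polynomials}\label{sec2}

The first identity lowers $N$ by differentiating in $w$. Write $N=2m+\sigma$
with $\sigma\in\{0,1\}$, and fix $x=e^{i\phi}$ on the unit circle. If
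$\sigma=0$, put $c_0=1$ and $c_j=2\cos j\phi$. If $\sigma=1$, put
$c_j=\cos((j+\frac12)\phi)/\cos(\phi/2)$, extended by continuity. Define
\begin{equation}\label{Bm}
 B_m(q)=\sum_{j=0}^m\frac{m!\,(m+\sigma)!}{(m-j)!\,(m+\sigma+j)!}\;
 c_j\,q^{j(j+\sigma)} .
\end{equation}

\begin{lemma}\label{lem1}
With $d_m=m(m+\sigma)$ and $m\ge1$, we have
\begin{align}
 P_N(x,w)&=\binom Nm\,x^m(1+x)^\sigma\,w^{d_m}B_m(1/w),\label{PB}\\
 B_{m-1}(q)&=B_m(q)-d_m^{-1}\,qB_m'(q).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Pair the terms $n=m-j$ and $n=m+\sigma+j$ in \eqref{PN}. Both formulae then
follow from $(m-j)(m+\sigma+j)=d_m-j(j+\sigma)$.
\end{proof}

The second identity uses duplicate variables, in the manner of Ginibre
\cite{Gin}. For $S\subseteq\{1,\dots,N\}$ write $a_S=\prod_{j\in S}a_j$.

\begin{lemma}\label{lem2}
For $p$ as in Theorem~\ref{thm3} and $y=e^{it}$,
\begin{equation}\label{dup}
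 |p_y(re^{i\theta})|^2=\sum_{A\cap B=\varnothing}a_A^2\,a_B\,r^{2|A|+|B|}
 \Bigl[2\cos\bigl(\theta+\tfrac t2(2|A|+|B|-1)\bigr)\Bigr]^{|B|}.
\end{equation}
\end{lemma}

\begin{proof}
The left side is the sum over all $S,T$ of
\[
 a_Sa_T\,r^{|S|+|T|}\exp\bigl[i(|S|-|T|)\bigl(\theta+\tfrac t2(|S|+|T|-1)\bigr)\bigr].
\]
Fix $A=S\cap T$ and $B=S\triangle T$, and assign each element of $B$ to $S$ or
to $T$.
\end{proof}

The third identity is the classical Gauss-sum decomposition of a quadratic
exponential sum near a rational point (compare \cite{HL}). For a polynomial
$\sum\alpha_nx^n$ put $g_t(z)=\sum\alpha_ne^{nz+itn^2/2}$.

\begin{lemma}\label{lem3}
Let $L$ and $M\ge1$ be coprime integers, $d=2\pi/M$, and $t=Ld+\delta$. There
are an $M$-periodic sequence $(\gamma_j)$ with $|\gamma_j|=1$ and constants
$C_l\ne0$ such that, for $l\in\Z$,
\begin{equation}\label{gauss}
 g_t(z+i\pi L+iLld)=C_l\sum_{j=0}^{M-1}\gamma_j\,e^{ijld}\,g_\delta(z+ijd).
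\end{equation}
\end{lemma}

\begin{proof}
The sequence $\kappa(n)=(-1)^{Ln}e^{iLdn^2/2}$ has period $M$ and satisfies
$\kappa(n+l)=\kappa(n)\kappa(l)e^{iLldn}$. Its Fourier coefficients therefore
all have the same modulus, so $\kappa(n)=C\sum_j\gamma_je^{ijdn}$. The left side
of \eqref{gauss} equals
$\kappa(l)^{-1}\sum_n\alpha_ne^{nz+i\delta n^2/2}\kappa(n+l)$. Now insert the
Fourier expansion.
\end{proof}

We shall also use the behavior at $y=0$. By the Newton polygon, each
$y^kx_k(y)$ is analytic near $0$, with
\begin{equation}\label{small}
 y^kx_k(y)=-\frac{k+1}{N-k}+O(y).
\end{equation}

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

We argue by downward induction from $m=\infty$. The factorial ratio in
\eqref{Bm} lies in $[0,1]$ and tends to $1$ as $m\to\infty$, and
$|c_j|\le2j+2$. By Jacobi's triple product identity,
\[
 \lim_{m\to\infty}B_m(q)=\sum_{j\ge0}c_j\,q^{j(j+\sigma)}
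 =\prod_{n\ge1}(1-q^{2n})(1+xq^{2n-1+\sigma})(1+x^{-1}q^{2n-1+\sigma}),
\]
locally uniformly in $|q|<1$. As $|x|=1$, the product has no zero there. Thus,
given $\rho<1$, the polynomial $B_m$ has no zero in $|q|\le\rho$ once $m$ is
large.

Whenever the zeros $q_j$ of $B_m$ all lie outside $|q|\le\rho$, we have in that
disc
\[
 \Re\frac{qB_m'(q)}{B_m(q)}=\sum_j\Re\frac{q}{q-q_j}
 \le\frac{\deg B_m}2\le\frac{d_m}2 .
\]
By \eqref{lower}, $\Re(B_{m-1}/B_m)\ge\frac12$, so $B_{m-1}$ has no zero there
either. (This is Laguerre's argument for polar derivatives \cite{RS}.) Hence no
$B_m$ vanishes in $|q|<1$.

By \eqref{PB}, the polynomial $P_N(x,1/q)/(1+x)^\sigma$ has no root on $|x|=1$
when $0<|q|<1$. Its roots are symmetric under $x\mapsto1/x$, so exactly $m$ of
them lie inside the circle. These are the roots of a monic polynomial with
coefficients analytic in $q$. If $\rho(q)<1$ is their largest modulus, then
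$\log\rho(q)-(1+\sigma)\log|q|$ is subharmonic. By \eqref{small} it tends to
$\log[m/(m+1+\sigma)]<0$ as $q\to0$, and its upper limit as $|q|\to1$ is at most
$0$. The maximum principle gives $\rho(q)<|q|^{1+\sigma}$, which is the
assertion. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec4}

Let $|y|=1$, and add the formulae \eqref{dup} for $\theta$ and $\theta+\pi$. The
terms with $|B|$ odd cancel, leaving a polynomial in $r$ with nonnegative
coefficients. The terms with $B=\varnothing$ give \eqref{anti}. For $0<|y|<1$,
Laguerre's theorem \cite{RS} says that $p_{|y|}$ again has only negative real
roots. Apply \eqref{anti} to it with parameter $y/|y|$. The case $y=0$ follows
by continuity. \qed

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

We first state what we need on the circle $|y|=1$, and then show how
Theorem~\ref{thm2} carries it into the disc.

\begin{proposition}\label{prop}
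There is an absolute constant $R_0$ with the following property. Let $|y|=1$,
$y\ne1$, and let $x$ be a root of $F_N(\,\cdot\,,y)$ with $R_0/N\le|x|\le1$.
Then $x$ is simple and is the only root of its modulus. Moreover, there is a
unique root $x'$ of next larger modulus, and $|yx'/x-1|<\frac12$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $|y|=1$. Since $|F_N(x,y)|\le e^{N|x|}$, Jensen's formula on the circle of
radius $e|x_{k-1}|$ gives $N|x_{k-1}|\ge k/e$. The roots are symmetric under
$x\mapsto y^{1-N}/x$, so $|x_{k-1}|\le1$ for $k\le N/2$. Fix an integer
$K_0\ge eR_0$. Proposition~\ref{prop} and the symmetry give, for $y\ne1$,
\begin{equation}\label{bdry}
 |x_{k-1}|<|x_k|\quad\hbox{and}\quad|yx_k/x_{k-1}-1|<\tfrac12
 \qquad(K_0\le k\le N-K_0).
\end{equation}

Now fix $N$ and let $y=e^{-s}\to1$ with $\Re s\ge0$. Then
$(-\sqrt s)^{-N}F_N(-e^{\sqrt sX},e^{-s})$ tends to the Hermite polynomial
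$e^{-\partial_X^2/2}X^N$, whose roots are real and simple. As
$|\arg\sqrt s|\le\pi/4$, we see that \eqref{bdry} holds for all $y\ne1$ near $1$
in the closed disc. By continuity and compactness it holds on some annulus
$\rho_0<|y|<1$.

For $K_0\le k\le N-K_0$ put
\[
 \Pi_k(y)=\prod_{j<k}\bigl(y^jx_j(y)\bigr)^{-1},\qquad S_k=\log|\Pi_k| .
\]
The function $S_k$ is well defined and continuous on the disc, and it is
harmonic near $0$ by \eqref{small}. Away from the finitely many $y$ at which
roots collide, it is locally a maximum of harmonic functions, one for each
choice of $k$ roots. So $S_k$ is subharmonic. On the annulus $\Pi_k$ is analytic
and nonzero. The total Riesz mass $m_k\ge0$ of $S_k$ therefore equals the winding
number of $\Pi_k$ around the annulus.

Put $K=K_0+1$ and let $K\le k\le N-K$. Then
\begin{equation}\label{second}
 \Pi_k^2/(\Pi_{k-1}\Pi_{k+1})=y\,x_k/x_{k-1},
\end{equation}
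which has winding number $0$ by \eqref{bdry}. Thus $m_k$ is a nonnegative affine
function of $k\in[K_0,N-K_0]$. By Theorem~\ref{thm2}, $\Pi_{\lfloor N/2\rfloor}$
is analytic and nonzero on the whole disc, so this affine function vanishes at
an interior point. Hence it vanishes identically, and every $S_k$ is harmonic.

By \eqref{second}, $\log|yx_k/x_{k-1}|$ is now harmonic on the disc. It is at
least $\log|y|$, so it is nonnegative by the minimum principle. Harnack's
inequality and \eqref{small} give \eqref{harnack}.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec6}

It suffices to show that every sequence of triples $(N,y,x)$ as in the
proposition, with $N|x|\to\infty$, has a subsequence along which the conclusion
holds. We suppress the index of the sequence and pass to subsequences freely.
Constants, including those in $O(\cdot)$ and $\asymp$, may depend on the
sequence.

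Put $r=|x|$, $R=Nr$, $y=e^{it}$ and $\beta=(1+r)^2$, and take
$\alpha_n=\binom Nnr^n$ in Lemma~\ref{lem3}. Then
$g_t(z)=F_N(re^{z+it/2},y)$, and $x$ corresponds to a zero on the imaginary
axis. The lattice $\{(M\beta/R,\,Mt-2\pi L):L,M\in\Z\}$ has covolume
$2\pi\beta/R$. By Minkowski's theorem, a shortest nonzero vector gives coprime
$L$ and $M\ge1$ such that
\begin{equation}\label{mink}
 M^2(\beta^2+\mu^2)\le8\beta R,\qquad\hbox{where}\quad
 d=\frac{2\pi}M,\quad\delta=t-Ld,\quad\mu=R\delta .
\end{equation}
In particular $\delta\to0$. By complex conjugation we may assume $\mu\ge0$. We
may also assume that $r$, $\mu$ and $M$ have limits, possibly infinite. Write
$g=g_\delta$. We distinguish three cases:
\begin{itemize}
\item[(A)] neither (B) nor (C) holds;
\item[(B)] $M=1$ and $\mu$ is bounded;
\item[(C)] $M=2$, $r\to0$ and $\lim\mu\le1/e$.
\end{itemize}

Except at one kind of point in Case (B), we shall reach the following situation.
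\begin{itemize}
\item[$(*)$] In a strip around the imaginary axis, the zeros of $g_t$ modulo
$2\pi i$ are, with multiplicity, the points $z+i\pi L+iLld$ with
$\zeta(z)=e^{ild}$. Here $\zeta$ is analytic, the curve $|\zeta|=1$ meets each
vertical line of the strip once, and $\Lambda=-\zeta'/\zeta$ has positive
imaginary part on this curve.
\end{itemize}
Along the curve $z$ has derivative $-i/\Lambda$ with respect to $\arg\zeta$, so
$\arg\zeta$ decreases as $\Re z$ increases. The zeros are therefore simple and
have distinct real parts. Passing to the next zero replaces $l$ by $l-1$ and $z$
by $z+\Delta z$, where
\begin{equation}\label{step}
 |\Delta z|\le d\,\sup\frac1{|\Lambda|},\qquad
 \Re\Delta z\le d\,\sup\frac{\Im\Lambda}{|\Lambda|^2},\qquad
 \frac{yx'}x=e^{\Delta z+i\delta}.
\end{equation}
So $(*)$ gives the conclusion, provided that $\Delta z\to0$ and the step stays
inside the strip.

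\subsection{Case (A)}

\paragraph{Poisson summation.}
Let $\bar\nu=\min(1/r,3)$, let $n_1$ be the largest element of $\Z+\frac12$ not
exceeding $R\bar\nu$, and put
\begin{align*}
 G(z)&=\int_{1/2}^{n_1}\binom Nn r^n\,e^{nz+i\delta n^2/2}\,dn,\\
 \psi(\nu)&=-\nu\log\nu-(r^{-1}-\nu)\log(1-r\nu)+z\nu+i\mu\nu^2/2 .
\end{align*}
Formulae at $r=0$ are read as limits. By Stirling's formula, the integrand at
$n=R\nu$ is $O(R^{1/2}|e^{R\psi}|)$ in the strip $0<\Re\nu<\bar\nu$, and it is
$(1+o(1))[2\pi R\nu(1-r\nu)]^{-1/2}e^{R\psi}$ on compact subsets. In this strip
\begin{equation}
 -\psi''(\nu)=\frac1\nu+\frac r{1-r\nu}-i\mu
\end{equation}
has positive real part. Thus $\Re\psi$ is strictly concave on horizontal lines
and strictly convex on vertical lines, and $\psi$ has at most one saddle
$\nu(z)$.

We use rectangular paths, made of a horizontal segment joined vertically to the
two endpoints. On such a path $\Re\psi$ is largest on the horizontal segment or
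at an endpoint. If $\Re z=o(1)$, its values at the endpoints are at most $o(1)$.
It follows that
\begin{equation}\label{poisson}
 g(z)=\sum_{|l|\le R}G(z+2\pi il)+O(e^{o(R)})
 \qquad(\Re z=o(1),\ |\Im z|\le R).
\end{equation}
Indeed, the terms of $g$ with $n=0$ or $n>n_1$ contribute $O(e^{o(R)})$. Write
the others as residues against $1/(1-e^{-2\pi in})$, using the rectangular paths
at heights $\Im\nu=\pm1$, and expand this kernel in a finite geometric series on
each path. In the two remainders, $\Im z$ is in effect replaced by a number of
size at least $R$ with the sign of the height. Since $\mu=O(\sqrt R)$, the
horizontal segments are then negligible.

\paragraph{The dominant saddles.}
Let $U(\theta)$ be the value of $\Re\psi$ at the saddle $\nu=a+ib$ when
$z=i\theta$. Direct calculation gives
\begin{equation}\label{U}
 \mu b=\log\Bigl|\frac{1-r\nu}\nu\Bigr|,\qquad
 U=-\frac{\log|1-r\nu|}r+\mu ab,\qquad U'=-b,\qquad U''=-\Re\nu'<0,
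\end{equation}
where $\nu'(z)=-1/\psi''$. The maximum of $U$ is $r^{-1}\log(1+r)\ge\log2$. It is
attained at $\nu_0=1/(1+r)$, where $-\psi''=\beta-i\mu$.

Suppose that $U(\theta_1)>0$ and that $\Im z$ lies beyond $\theta_1$ as seen from
the maximum. The rectangular path through $\nu(i\theta_1)$ gives
\begin{equation}\label{tail}
 |G(z)|\le e^{R(U(\theta_1)+o(1))}\qquad(\Re z=o(1)),
\end{equation}
because moving $\Im z$ away from the maximum can only lower $\Re\psi$ on that
path.

\begin{lemma}\label{width}
Fix $r\in[0,1]$ and $\mu\in[0,\infty)$. Let $I^*$ be the largest open interval
around the maximum on which the saddle exists and $U>0$. Then $U\to0$ at both
ends of $I^*$. If $r=0$ and $\mu\le1/e$, then $I^*=(-\pi/2,\pi/2)$. Otherwise
$|I^*|>\pi$.
\end{lemma}

\begin{proof}
Let $r>0$. Vertical convexity gives $U\le\Re\psi(a)$, whose limits at $a=0$ and
$a=\bar\nu$ are nonpositive. By \eqref{U}, $|b|\to\infty$ would force
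$U\to-\infty$. So the saddle stays in a compact subset of the strip while $U$ is
bounded away from $0$, and $U\to0$ at the ends. If $|I^*|\le\pi$, choose $\theta$
with $\theta+\pi\Z$ disjoint from $I^*$, and let $N\to\infty$. By
\eqref{poisson} and \eqref{tail}, both $g(i\theta)$ and $g(i\theta+i\pi)$ are
$O(e^{o(R)})$. This contradicts the lower bound $2(1+r^2)^N$ in \eqref{anti}.

For $r=0$ we have $|\nu|=e^{-\mu b}$, $U=a(1+\mu b)$ and $\theta=\arg\nu-\mu a$.
As $b$ increases from $0$, the saddle reaches $a=0$ with $\theta=\pi/2$. As $b$
decreases, it reaches $a=0$ with $\theta=-\pi/2$ if $\mu\le1/e$. If $\mu>1/e$,
it reaches $b=-1/\mu$ with $\arg\nu=-\varphi\in(-\pi/2,0)$, and there
$\theta=-\varphi-\cot\varphi<-\pi/2$.
\end{proof}

Put $\varrho=1+\mu$ and $\lambda=Rd^2/\varrho^2$. By \eqref{mink}, both $\lambda$
and $R/\varrho^2$ are bounded away from $0$. We can choose constants $U_0,c>0$ so
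that:
\begin{itemize}
\item $I=\{U\ge U_0\}$ is an interval of length $\asymp\varrho$, with $U=U_0$ at
its ends, on which the saddle stays in a fixed compact subset of the strip;
\item $U\ge U_0+c$ on a subinterval of length greater than $d$.
\end{itemize}
For bounded $\mu$ this follows from Lemma~\ref{width}, as we are in Case (A). For
$\mu\to\infty$, a small fixed disc around $\nu_0$ corresponds to a set of $z$
containing a disc of radius $\asymp\mu$, and $U''\asymp-\mu^{-2}$. So any $U_0$
slightly below $\max U$ will do.

For $z$ within a small fixed distance of $iI$, Laplace's method gives
\begin{equation}\label{laplace}
 G(z)=(1+o(1))\,[1-i\mu\nu(1-r\nu)]^{-1/2}\,e^{R\psi(\nu)},\qquad\nu=\nu(z).
\end{equation}
For bounded $\mu$ we use the rectangular path through the saddle. For
$\mu\to\infty$ we cross the saddle on a short fixed segment of direction
$e^{i\pi/4}$, along which $\Re\psi$ has second derivative $-\mu+O(1)$. From its
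ends we continue horizontally, with $\Re\psi$ decreasing by concavity, and then
vertically.

We have $|\nu'|\asymp\varrho^{-1}$, $\Re\nu'\asymp\varrho^{-2}$ and
$\nu''=O(\varrho^{-3})$. Applying Cauchy's estimates to the error in
\eqref{laplace}, we obtain
\begin{equation}\label{deriv}
 (\log G)''=R\nu'+o(R/\varrho^2),\qquad(\log G)'''=O(R/\varrho^3)+o(1).
\end{equation}

\paragraph{Reduction to two terms.}
From now on $|\Re z|\le R^{-1/2}$. Put $G_j(z)=\gamma_jG(z+ijd)$. By
\eqref{poisson}, the sum in \eqref{gauss} equals $\sum G_j(z)e^{ijld}$, taken
over those $j$ with $\Im z+jd\in I$, plus a remainder. By \eqref{tail}, the
remainder is exponentially small in $R$ compared with the largest term.

Following Hutchinson \cite{Hut}, we consider the quotients
$Q_j=G_{j-1}G_{j+1}/G_j^2$ of these terms. By \eqref{deriv},
\begin{equation}\label{Q}
 |Q_j|\le q:=\min(0.01,\,e^{-c'\lambda})
\end{equation}
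for some $c'>0$. The bound $0.01$ needs comment only when $\lambda$ is bounded.
Then $d=o(\varrho)$, so we may take $U_0$ as close to $\max U$ as we please. This
puts $-\log|Q_j|$ within any prescribed factor of
\[
 Rd^2\,\Re\frac1{\beta-i\mu}=\frac{4\pi^2R\beta}{M^2(\beta^2+\mu^2)}
 \ge\frac{\pi^2}2>\log100 .
\]
Put $\Lambda_0=(\log(G_1/G_0))'$. From \eqref{deriv} and
$|\nu(z+id)-\nu(z)|\asymp d/\varrho$ we also get
\begin{equation}\label{Lam}
 \Im\Lambda_0\asymp\frac{Rd}{\varrho^2},\qquad
 |\Lambda_0|\asymp\frac{Rd}\varrho,\qquad
 \frac{|Q_j'/Q_j|}{\Im\Lambda_0}=O\bigl(\sqrt{\lambda/R}\,\bigr)+o(1).
\end{equation}

By \eqref{Q}, the sum can vanish only if the largest term has a neighbor of at
least $0.9$ times its modulus. Otherwise the remaining terms total less than
$0.95$ times the largest. Since $L$ is prime to $M$, every zero of $g_t$ in our
strip can thus be written modulo $2\pi i$ as $z+i\pi L+iLld$, with $z$ in
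\[
 \Omega=\bigl\{z:\ \Im z\in I,\ \ \Im z+d\in I,\ \
 \bigl|\log|G_1/G_0|\bigr|<\tfrac12\bigr\}.
\]
On each vertical line, $\log|G_1/G_0|$ decreases at rate $\Im\Lambda_0$ from
large positive to large negative values. So $\Omega$ meets each such line in an
interval, and by \eqref{Lam} it has diameter $o(\varrho)$. We can therefore use
one set of indices $j$ throughout $\Omega$, absorbing into the remainder the
terms within $o(\varrho)$ of the ends of $I$.

Replace $e^{ild}$ by a variable $\zeta$, writing the remainder as a polynomial in
$\zeta$ of degree less than $M=O(\sqrt R)$. Put $\eta=\zeta G_1/G_0$. For
$\frac12\le|\eta|\le2$, the sum divided by $G_0$ becomes
\[
 1+\eta+\sum_{j\ne0,1}q_j(z)\,\eta^j+E(z,\eta).
\]
Here $q_j$ is a product of $j(j-1)/2$ of the quotients $Q_i$, and $E$ is analytic
and exponentially small together with its first derivatives. By Rouch\'e's
theorem there is exactly one zero $\eta(z)$ in this annulus, and
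$|\eta(z)+1|<0.05$. Implicit differentiation, with \eqref{Q} and \eqref{Lam},
gives
\[
 |\eta'(z)|\le Cq\bigl(\sqrt{\lambda/R}+o(1)\bigr)\Im\Lambda_0=o(\Im\Lambda_0).
\]
Hence $(*)$ holds on $\Omega$ with $\zeta(z)=\eta(z)G_0/G_1$ and
$\Lambda=\Lambda_0+o(\Im\Lambda_0)$. By \eqref{step},
$\Delta z=O(\varrho/R)\to0$ and $\Re\Delta z=O(1/R)$. This settles Case (A).

\subsection{Case (B)}

Here we may take $L=0$, so that $g_t=g$, and $\mu>0$ because $y\ne1$. A Gaussian
integration gives
\begin{equation}\label{HS}
 g(z)=\sqrt{\frac R{2\pi i\mu}}\int e^{R\Phi(v)}\,dv,\qquad
 \Phi(v)=\ell(v)+\frac{i(v-z)^2}{2\mu},\qquad\ell(v)=\frac{\log(1+re^v)}r .
\end{equation}
The integrand is entire, since $e^{R\ell}=(1+re^v)^N$. The contour is a line of
direction $e^{i\pi/4}$. We may replace it by any path that arrives from
$-i\infty$ on a vertical line to the left of $z$ and leaves for $+i\infty$ on a
vertical line to the right of $z$.

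\paragraph{Three types of point.}
Assume for now that $\lim\mu>0$, and give $r$ and $\mu$ their limiting values in
$\Phi$. We classify a point $z_0$ by exhibiting a contour on which $\Re\Phi$ is
maximal only at saddles, each crossed from one valley to another.

\emph{Type 1: one simple saddle $v$.} Then $g$ is eventually zero-free in a fixed
neighborhood of $z_0$, and $g'/g=R(\ell'(v)+o(1))$ as $z\to z_0$.

\emph{Type 2: two simple saddles with $\Re v_0>\Re v_1$.} Split the integral into
their two contributions $J_0$ and $J_1$, and put $\zeta=-J_0/J_1$. Near $z_0$ the
quantity $\Lambda/R$ is close to $i(v_0-v_1)/\mu$, which has positive imaginary
part. So $(*)$ holds near $z_0$, with $\Delta z=O(1/R)$.

\emph{Type 3: one double saddle $v$, with $\Phi'''(v)\notin\R$.} The theorem of
Chester, Friedman and Ursell \cite{CFU} on coalescing saddles gives, in a fixed
neighborhood of $z_0$,
\begin{equation}\label{airy}
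 g(z)=e^{\Xi(z)}\Bigl\{\Ai(T)+O(R^{-1/3})\bigl(|\Ai(T)|+|\Ai'(T)|\bigr)\Bigr\},
 \qquad T=R^{2/3}\tau(z).
\end{equation}
Here $\Xi$ and $\tau$ are analytic, $\tau$ converges to a conformal map vanishing
at $z_0$, and $\Xi'/R$ converges to a function with value $\ell'(v)$ at $z_0$.
The two nearby critical values of $\Phi$ differ by $\frac43\tau^{3/2}$.

The zeros $T_1>T_2>\cdots$ of $\Ai$ are negative, with spacing
$\asymp|T_j|^{-1/2}$. Outside the discs $|T-T_j|<\epsilon|T_j|^{-1/2}$ we have
$|\Ai'|\le C_\epsilon(1+|T|)^{1/2}|\Ai|$. By Rouch\'e's theorem, in a small enough
neighborhood $g$ has one simple zero $z_j$ for each disc and no other zeros. So
$z_{j+1}-z_j\to0$, with direction as close as we please to that of
$-1/\tau'(z_0)$.

This direction is not vertical. To leading order the nearby saddles are
$v\pm u$, where $z-z_0=\mu\Phi'''u^2/(2i)$, and $\tau<0$ makes $\Phi'''u^3$
purely imaginary. A vertical direction would make $\Phi'''u^2$ real, hence $u$
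purely imaginary and $\Phi'''$ real. If the points to the left of $z_0$ are of
type~1, the direction must point to the right, so that $\Re z_j$ is strictly
increasing.

For $\lim\mu>0$, the proposition now follows by compactness from the next lemma.

\begin{lemma}\label{geom}
Let $r\in[0,1]$ and $\mu>0$. Modulo $2\pi i$, all points of the imaginary axis
are of type 1, with at most one exception, which is of type 2 or 3. If it is of
type 3, then all points with $\Re z<0$ are of type 1.
\end{lemma}

\begin{proof}
Write $z=\alpha+i\theta$ with $\alpha\le0$, and put $v=a+ib$, $h=\Re\Phi$ and
$Z(v)=v-i\mu\ell'(v)$. Then
\begin{equation}\label{grad}
 \mu\,\partial_bh=\alpha-\Re Z,\qquad\mu\,\partial_ah=\theta-\Im Z .
\end{equation}
Let $a_0=\log(1/r)\in[0,\infty]$. The points $a_0+i\pi+2\pi i\Z$ are poles of
$Z$, and $h=-\infty$ there. For fixed $a\ne a_0$, the point $\ell'(v)$ runs around
a circle with real center and radius $m(a)=e^a/|1-r^2e^{2a}|$. So $\Re Z$
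oscillates between $a\pm\mu m(a)$, with one nondegenerate maximum and one
nondegenerate minimum per period.

When $|a-\alpha|<\mu m(a)$, the function $b\mapsto h$ therefore has one local
maximum and one local minimum per period. As $a$ varies, these trace curves that
we call \emph{ridges} and \emph{troughs}. A trough that reaches $a=a_0$ passes
through a pole.

Let $a_-<\alpha$ be the solution of $a+\mu m(a)=\alpha$. On $a<a_0$ the function
$a-\mu m(a)$ is strictly concave; call its maximum $\alpha_c$. Let $a_+>\alpha$
be the smallest solution of $a-\mu m(a)=\alpha$. Then $a_+<a_0$ if
$\alpha\le\alpha_c$. If $\alpha>\alpha_c$, then $a_+>a_0$ for $r>0$, and we put
$a_+=\infty$ for $r=0$.

Over $[a_-,a_+]$ the ridges and troughs join into a rising zigzag, on which
troughs run from left to right and ridges from right to left. We have $\Im Z'>0$
on troughs and $\Im Z'<0$ on ridges, so $\Im Z$ increases along the zigzag away
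from the poles. Also $Z'\ne0$ at the turning points, except at $a_+$ when
$\alpha=\alpha_c$. By \eqref{grad},
\begin{equation}\label{trough}
 \mu\,\frac{dh}{da}=\theta-\Im Z\qquad\hbox{along ridges and troughs}.
\end{equation}
Finally, $h$ increases with $b$ on the line $a=a_-$ and decreases with $b$ on the
line $a=a_+$. Our contours will arrive on the first line and leave on the second.
They will be $C^1$ at each simple saddle where $h$ has a local maximum, so they
cross it from one valley to the other.

\emph{Suppose $\alpha\le\alpha_c$.} The zigzag has no poles and contains exactly
one saddle. If the saddle lies on a closed trough, follow that trough from $a_-$
to $a_+$. If it lies on a ridge, follow the trough below it to the abscissa of
the saddle, cross vertically to the trough above, and continue to $a_+$. By
\eqref{trough}, $h$ rises to the saddle and then falls. So $z$ is of type~1,
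unless $\alpha=\alpha_c$ and the saddle is a turning point at $a_+$, which
happens for one $\theta$ modulo $2\pi$.

In that case $\Im\Phi'''=\partial_b^3h\ne0$. Around the saddle, $h$ falls along
the trough, rises along the ridge, falls vertically upward and rises vertically
downward, in this cyclic order. So the contour joins different valleys, and $z$
is of type~3. Points to the left have $\alpha<\alpha_c$ and are of type~1.

\emph{Suppose $\alpha>\alpha_c$ and $r>0$.} The poles cut the zigzag into arcs.
Each consists of the right part of a trough, a ridge, and the left part of the
next trough. Parametrize one arc as $v(\vartheta)$ by $\vartheta=\Im Z\in\R$.
Then $a(\vartheta)=\Re v(\vartheta)$ rises from $a_0$ to $a_+$, falls to $a_-$,
and rises again to $a_0$. The arc $j$ periods higher contains exactly one saddle,
namely $v(\theta-2\pi j)+2\pi ij$. Its height has the form $u(\theta-2\pi j)$,
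where $\mu u'=a-\alpha$.

There is one pole such that the saddles above it have $a\ge a_0$ and those below
it have $a<a_0$. From this pole, move right along the trough. If the saddle of
the current arc is on the ridge, turn upward at its abscissa, cross to the next
trough, and repeat. Otherwise continue to $a_+$ and leave vertically. Successive
ridge saddles lie further to the right, and the process stops because
$\vartheta$ drops by $2\pi$ at each step. Construct the other half of the contour
in the same way, moving left and downward. By \eqref{trough}, the local maxima of
$h$ on this contour are saddles on consecutive arcs, and their real parts
increase strictly as we go up.

Put $D(\vartheta)=u(\vartheta+2\pi)-u(\vartheta)$, so that
$\mu D'=a(\vartheta+2\pi)-a(\vartheta)$. At a zero of $D'$, either $\vartheta$ is
on the first trough and $\vartheta+2\pi$ on the ridge, or $\vartheta$ is on the
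ridge and $\vartheta+2\pi$ on the last trough. Zeros of the first kind have
$a>a_0$ and $D''<0$. Those of the second kind have $a<a_0$, so they come later,
and they have $D''>0$. Hence $\{D'<0\}$ is an interval.

Two consecutive local maxima on the contour have parameters $\vartheta$ and
$\vartheta+2\pi$ with $\vartheta$ in this interval. So the heights of the local
maxima form a strictly concave sequence. The greatest height is attained once,
giving type~1, or at two consecutive saddles, giving type~2. The latter requires
$D(\vartheta)=0$, which holds for at most one $\vartheta$ in the interval.

\emph{Suppose $\alpha>\alpha_c$ and $r=0$.} Each arc is now a ridge coming from
$a=\infty$ followed by a trough returning there. Start from any ridge saddle with
$a>\alpha$. Above it use the vertical half-line, on which the successive maxima
of $h$ decrease. Below it move downward and left as before. The argument with $D$
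is unchanged, except that $D'$ has no zeros of the first kind.
\end{proof}

\paragraph{The limit $\mu\to0$.}
Let $|\Re z|\le1$, and let $\rho$ be the smaller of $1$ and the distance from $z$
to the poles. Suppose first that $\rho^2/\mu\to\infty$. There is then a saddle
$v=z+O(\mu/\rho)$. Integrate over $v+u$, where $u$ runs along the diagonal while
$|\Re u|\le\rho/4$ and vertically beyond. On this path
\[
 \Re\frac{iu^2}{2\mu}\le-\frac c\mu\min(|u|^2,\rho|u|),\qquad
 \Re\bigl[\ell(v+u)-\ell(v)-u\ell'(v)\bigr]\le\frac C{\rho^2}\min(|u|^2,\rho|u|).
\]
On the diagonal the bracket is $O(|u|^2/\rho^2)$ by Taylor's theorem, and beyond
it we have used $\Re[\ell(v+u)-\ell(v)]\le|\ell'(v)|\,|e^u-1|$. Dominated
convergence gives
\begin{equation}\label{far}
 g(z)=(1+o(1))\,e^{R\Phi(v)}\ne0 .
\end{equation}

So all zeros with $|\Re z|\le1$ lie within $O(\sqrt\mu)$ of the poles. As one of
them is on the imaginary axis, $a_0=O(\sqrt\mu)$ and $r\to1$. Put
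$v=a_0+i\pi+\sqrt\mu\,V$ and $z=a_0+i\pi+\sqrt\mu\,W$. Up to an additive
constant, $\Phi$ tends to $\log V+i(V-W)^2/2$, with uniform Gaussian decay on
diagonal lines. We classify the points $W$ by this limiting phase.

The saddles solve $V-i/V=W$ and have product $-i$. Choose one, $V_0$, with
$|V_0|\ge1$. We have $\log|1+u|\le\Re u+\frac12|u|^2$, with equality only if
$|1+u|=1$. On the line $V=V_0+se^{i\pi/4}$, $s\in\R$, this gives
\[
 \Re\Phi(V)-\Re\Phi(V_0)\le-\tfrac12s^2\,(1-|V_0|^{-2}),
\]
with equality only if $|V|=|V_0|$. Off the segment $e^{-i\pi/4}[-2,2]$ we have
$|V_0|>1$, so $W$ is of type~1. At $W=2e^{-i\pi/4}\cos\varphi$ the line contains
both saddles $e^{-i\pi/4\pm i\varphi}$. So interior points of the segment are of
type~2, and its ends, where $\Phi'''=2V_0^{-3}\notin\R$, are of type~3.

The imaginary $z$-axis becomes a vertical line with $\Re W\le0$. It meets the
segment at most once, and not at its right end. The earlier argument therefore
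applies, and Case (B) is settled.

\subsection{Case (C)}

Now \eqref{gauss} has two terms, which never vanish together by
Theorem~\ref{thm3}. We verify $(*)$ for
\[
 \zeta(z)=-\frac{\gamma_0\,g(z)}{\gamma_1\,g(z+i\pi)},\qquad
 |\Re z|\le R^{-1/2},\quad-\pi\le\Im z\le0 .
\]
By \eqref{poisson}, \eqref{tail}, \eqref{laplace} and Lemma~\ref{width},
$|\zeta|$ is exponentially small below any fixed neighborhood of $-i\pi/2$ and
exponentially large above it. So points with $|\zeta(z)|=1$ tend to $-i\pi/2$.

We claim that at such points
\begin{equation}\label{claim}
 \frac{g'}g(z)=R\,(-ie^{a_+}+o(1)),\qquad
 \frac{g'}g(z+i\pi)=R\,(ie^{a_-}+o(1)),
\end{equation}
where $a_\pm$ are as in the proof of Lemma~\ref{geom}, with $r=\alpha=0$ and the
limiting $\mu$. This suffices. It gives $\Lambda=iR(e^{a_+}+e^{a_-}+o(1))$, so on
each vertical line $|\zeta|$ crosses $1$ only upward, hence exactly once, and
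$\Delta z=O(1/R)$.

If $\mu\to0$, then $a_\pm=0$ and the claim follows from \eqref{far} (or is trivial,
when $\mu=0$). Otherwise $\alpha_c=-1-\log\mu\ge0$, and the saddles for
$\mp i\pi/2$ are the turning points $a_\pm\mp i\pi/2$. The claim then follows from
the description of type~1, except for the first formula when $\lim\mu=1/e$. In
that case $-i\pi/2$ is of type~3, and $z$ might lie close to a zero of $g$.
Theorem~\ref{thm3} rules this out, as follows.

Divide the function $s\mapsto g(z+s/R)$ by
$e^{\Xi(z)}(|\Ai(T)|+R^{-1/3}|\Ai'(T)|)$, and write $\nu=-ie^{a_+}$. Here
$T=o(R^{2/3})$. By \eqref{airy} and Airy's equation, a subsequence converges
locally uniformly to $e^{\nu s}$ times the sum of an affine function and a
bounded entire function. So the limit is $(A+Bs)e^{\nu s}$. It is not identically
zero, because $B=0$ forces $R^{-1/3}\Ai'(T)=o(|\Ai(T)|)$ and then $|A|=1$.

Since $|g(z)|=|g(z+i\pi)|$, the monotonicity in Theorem~\ref{thm3} gives
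\[
 |g(z+s/R)|^2\le2\,|g(z)|^2\qquad\hbox{for all real } s<0 .
\]
As $\nu$ is purely imaginary, this forces $B=0$, which proves \eqref{claim}. The
proof of Proposition~\ref{prop} is complete. \qed

\section{Discussion}\label{sec7}

We have not proved all of Conjecture~\ref{conj}. The constant $K$ comes from a
compactness argument, and we have no numerical value for it. The indices $k<K$
and $k>N-K$ are not covered, except in the middle position. In particular we make
no claim about the leading root, or about the positivity conjectures of
\cite{Sokal}.

Since $K$ does not depend on $N$, inequality \eqref{harnack} passes by Hurwitz's
theorem to the limit $N\to\infty$ with $k$ fixed. The deformed exponential
function, for $k\ge K$, is thus the limiting case of Theorem~\ref{thm1} at one
edge. The limit $N\to\infty$ with $k-N/2$ fixed gives instead the full theta
function, whose roots form an exact geometric progression. The proof starts from
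that limit. Identity \eqref{lower} transfers the product formula to the middle
roots for finite $N$, and the winding numbers transfer the result from the middle
toward the edges.

Section~\ref{sec5} also shows what would finish the problem. It is enough to prove
\eqref{bdry} on the circle $|y|=1$, $y\ne1$, for the remaining indices. Its second
inequality may be weakened to $yx_k/x_{k-1}\notin(-\infty,0]$, since only the
winding number is used. No estimate inside the disc is needed.

\end{document}
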